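\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brd}{\operatorname{Brd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{On Kahn's symbol length problem at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kahn's problem asks whether a field of finite symbol length in degree two
has finite symbol length in all degrees. This paper shows that the
corresponding assertion for the groups $H^n(F,\mu_p^{\otimes(n-1)})$ is
false for every odd prime $p$. There is a field of Brauer dimension $1$
over which every Brauer class is cyclic, whereas the symbol length is
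infinite in each degree $n\ge 3$. The symbol lengths in degree three can be
prescribed arbitrarily at all odd primes simultaneously. The odd-primary
analogue of a question of Becher and Gosavi on splitting heights is also
answered negatively. The examples contain no primitive $p$-th root of
unity, and the original problems, where $p=2$, are not solved here.
\end{abstract}

\section{Introduction}

Let $F$ be a field and $p$ a prime number different from
$\operatorname{char}(F)$. For each $n\ge 1$, put
\[
H^n_p(F)=H^n(F,\mu_p^{\otimes(n-1)}).
\]
Thus $H^1_p(F)$ is the group of characters of $F$ of order dividing $p$,
$H^2_p(F)$ is the $p$-torsion of the Brauer group $\Br(F)$, and $H^3_p(F)$
is the $p$-torsion of the group in which the Rost invariant takes its
values. We write $(b)\in H^1(F,\mu_p)$ for the Kummer class of $b\in F^*$.
By a \emph{symbol} in $H^n_p(F)$ we mean a class
\[
\chi\cup(b_1)\cup\dots\cup(b_{n-1}),\qquad \chi\in H^1_p(F),\quad
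b_i\in F^*.
\]
The symbols in degree two are the classes of cyclic algebras of degree $p$.
The length $\ell(\alpha)$ of $\alpha\in H^n_p(F)$ is the least number of
symbols with sum $\alpha$; it is $\infty$ if $\alpha$ is not a sum of
symbols. The supremum $\lambda^n_p(F)$ of these lengths is the \emph{symbol
length of $F$ in degree $n$}. When $\mu_p\subset F$, and in particular when
$p=2$, this is the symbol length of $K^M_n(F)/p$. The Brauer $p$-dimension
$\Brd_p(F)$ is the least $d\ge0$ such that
$\operatorname{ind}(A)\le\exp(A)^d$ for all central simple $F$-algebras $A$
of $p$-power exponent. The Brauer dimension $\Brd(F)$ is the supremum of
the numbers $\Brd_p(F)$.

The following results are known for $p=2$ and a nonreal field $F$.

\medskip\noindent
(1.1) (a) If $\lambda=\lambda^2_2(F)$ is finite, then $H^n_2(F)=0$ for all
$n\ge 2\lambda+2$ (Becher \cite{Be}, improving a result of Kahn
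\cite{Ka}).

(b) The numbers $\lambda^n_2(F)$ are all finite if and only if the
$u$-invariant of $F$ is finite (see Saltman \cite{Sa}, Krashen \cite{Kr},
and Becher and Gosavi \cite{BG}).

\medskip
The second condition in (1.1) (b) involves all degrees, and it is not known
whether degree two suffices. This is the case $p=2$ of the following
problem, for which we refer to \cite{Ka} and \cite{BG}, Sect.~2.

\medskip\noindent
(1.2) Does $\lambda^2_p(F)<\infty$ imply that $\lambda^n_p(F)<\infty$ for
every $n$?

\medskip
Krashen \cite{Kr} bounds symbol lengths in terms of degrees of splitting
fields, under hypotheses on $F$ and on its finite extensions. This led
Becher and Gosavi to ask whether the splitting height of quadratic forms
over a finite extension $F'/F$ is bounded in terms of $[F':F]$ and the
splitting height of $F$ (\cite{BG}, Sect.~4). To state the cohomological
counterpart of their question, denote by $\gamma_p(F)$ the supremum, over
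all $n\ge1$ and $\alpha\in H^n_p(F)$, of the least degree of a field
extension of $F$ splitting $\alpha$.

\medskip\noindent
(1.3) Is $\gamma_p(F')$ bounded in terms of $\gamma_p(F)$, $p$ and
$[F':F]$?

\medskip
The present paper answers (1.2) and (1.3) negatively for every odd $p$. It
falls short of the problems as posed in \cite{Ka} and \cite{BG}, which
concern $p=2$. It also does not decide (1.2) or (1.3) for fields containing
$\mu_p$.

\section{The main results}

Let $V$ be a vector space over $\F_p$. The rank $\rk(\omega)$ of
$\omega\in\Lambda^mV$ is the least number of decomposable elements
$v_1\wedge\dots\wedge v_m$ with sum $\omega$. We denote by $\rho_m(r)$ the
supremum of these ranks when $\dim V=r$, where $r$ is a positive integer or
$\infty$. Recall that a field is quasi-finite if it is perfect and its
absolute Galois group is isomorphic to $\widehat\Z$. Our first result
computes the length of every cohomology class over a suitable Henselian
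field.

\begin{theo}\label{main}
Let $(F,v)$ be a Henselian field with a quasi-finite residue field $k$, and
let $p\ne\operatorname{char}(k)$ be a prime such that $\mu_p\not\subset k$.
Assume that $V=v(F^*)/pv(F^*)$ has dimension $r$, where $1\le r\le\infty$.
Then:

{\rm (a)} For each $n\ge2$, there is an isomorphism
$\theta\colon\Lambda^{n-1}V\to H^n_p(F)$ such that
$\ell(\theta(\omega))=\rk(\omega)$ for all $\omega$. Hence,
\[
\lambda^n_p(F)=\rho_{n-1}(r).
\]
In particular, $\lambda^2_p(F)=1$ and $\lambda^3_p(F)=\lfloor r/2\rfloor$.
If $r=\infty$, then $\lambda^n_p(F)=\infty$ for all $n\ge3$.

{\rm (b)} The length of a class in $H^n_p(F)$, $n\ge 2$, does not change
under any finite extension of $F$ of degree prime to $p$.

{\rm (c)} Central division $F$-algebras of $p$-power exponent are cyclic,
and $\Brd_p(F)=1$.

{\rm (d)} One cyclic extension of $F$ of degree $p$ splits all elements of
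all the groups $H^n_p(F)$, and $\gamma_p(F)=p$. On the other hand,
$\gamma_p(F(\mu_p))\ge p^{\lfloor r/2\rfloor}$.
\end{theo}

The hypothesis $\mu_p\not\subset k$ forces $p$ to be odd. In case (a) all
classes are sums of symbols, so an infinite value of $\lambda^n_p(F)$ means
that finite lengths are unbounded. Statement (b) shows that this is not
caused by a shortage of symbols over $F$: the lengths stay the same over
$F(\mu_p)$, where they are lengths in Milnor $K$-theory modulo $p$.

The second result shows that the primes are independent of each other. It
also shows that no bound uniform in $p$ follows from imposing finiteness
conditions in degree two on every finite extension.

\begin{theo}\label{allprimes}
For each odd prime $p$, let $b_p$ be a nonnegative integer or $\infty$.
There exists a field $F$ of characteristic zero with the following
properties:

{\rm (a)} $\Brd(F)=1$, and every central division $F$-algebra is cyclic;

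{\rm (b)} $\lambda^2_p(F)=1$, $\lambda^3_p(F)=b_p$, $\gamma_p(F)=p$ and
$\gamma_p(F(\mu_p))\ge p^{b_p}$, for every odd prime $p$;

{\rm (c)} if all $b_p$ are finite, then $\Brd(L)<\infty$ and
$\sup_p\lambda^2_p(L)<\infty$, for every finite extension $L/F$.
\end{theo}

\begin{coro}\label{answer}
For every odd prime $p$, the answers to {\rm (1.2)} and {\rm (1.3)} are
negative, and the analogue of {\rm (1.1) (a)} is false. Moreover, there is
a field $F$ all of whose finite extensions have finite Brauer dimension,
such that $\sup_p\lambda^2_p(F)=1$ and $\sup_p\lambda^3_p(F)=\infty$.
\end{coro}

Henselian fields lacking $p$-th roots of unity were used by Chipchakov to
obtain fields of Brauer $p$-dimension $1$ with finite extensions of
unbounded Brauer $p$-dimension (see \cite{Ch1}, and \cite{Ch2},
Example~6.2). The choice of such fields is due to him, and the equality
$\Brd_p(F)=1$ in Theorem \ref{main} (c) is not new; we include a short
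proof. The description of the cohomology of a Henselian field in Lemma
\ref{cohom} is standard (cf. \cite{Wa}). The contribution of this paper is
the determination of the lengths in higher degrees and its application to
(1.2) and (1.3).

Section 3 contains preliminaries. Theorem \ref{main} is proved in Section
4, and Theorem \ref{allprimes} and Corollary \ref{answer} in Section 5. In
Section 6 we explain why the method gives nothing when $\mu_p\subset F$.

\section{Preliminaries on valuations and exterior powers}

We use the basic facts about Henselian fields as presented in \cite{EP}.
Let $(F,v)$ be a Henselian field with residue field $k$ and value group
$\Gamma$, and let $p\ne\operatorname{char}(k)$. A finite extension $L/F$ is
Henselian, with residue field $k_L$ and value group $\Gamma_L$, say. By
Ostrowski's theorem, $[k_L:k](\Gamma_L:\Gamma)$ divides $[L:F]$. Since
$\Gamma_L$ is torsion-free, the snake lemma gives an exact sequence
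\begin{equation}\label{snake}\tag{3.1}
0\to(\Gamma_L/\Gamma)[p]\to\Gamma/p\Gamma\to\Gamma_L/p\Gamma_L\to
(\Gamma_L/\Gamma)/p\to0 .
\end{equation}
Its outer terms are finite and have the same order. Hence,
$\Gamma/p\Gamma$ and $\Gamma_L/p\Gamma_L$ have the same dimension. The map
between them is bijective when $p\nmid[L:F]$.

Choose elements $t_i\in F^*$, indexed by a totally ordered set $S$, whose
values form a basis of $V=\Gamma/p\Gamma$. Fix $e\ge1$ and put
$\mu=\mu_{p^e}$. For a finite subset $I\subseteq S$, let
$t_I\in H^{|I|}(F,\mu^{\otimes|I|})$ be the cup product of the classes
$(t_i)$, $i\in I$, taken in increasing order.

\begin{lemm}\label{cohom}
For all $n\ge0$ and $j\in\Z$, inflation and cup product with the classes
$t_I$ define an isomorphism
\[
\bigoplus_{I\subseteq S,\ |I|\le n}
H^{n-|I|}\bigl(k,\mu^{\otimes(j-|I|)}\bigr)\ \longrightarrow\
H^n(F,\mu^{\otimes j}).
\]
\end{lemm}

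\begin{proof}
Let $T$ be the inertia subgroup of the absolute Galois group $G_F$, so that
$G_F/T=G_k$. By ramification theory, $T$ has a closed normal subgroup of
order prime to $p$ with quotient $\prod_{i\in S}\Z_p(1)$, the coordinates
being given by the action on the $p$-power roots of the $t_i$. The
cohomology ring of a product of copies of $\Z_p$, with coefficients in
$\Z/p^e$, is the exterior algebra on the coordinate characters. Therefore,
as a $G_k$-module,
\[
H^b(T,\mu^{\otimes j})=\bigoplus_{|I|=b}\mu^{\otimes(j-b)}\cdot t_I|_T .
\]
The classes $t_I$ are defined over $F$. It follows that the map of the
lemma induces an isomorphism onto the $E_2$-term of the Hochschild--Serre
spectral sequence of $T\subseteq G_F$, and that all the differentials
vanish. This proves the lemma.
\end{proof}

The proof also shows the following. Take $e=1$ and identify $\mu_p$ with
$\Z/p$.

\medskip\noindent
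(3.2) If $\mu_p\subset F$, then restriction to $T$ is a homomorphism of
graded rings $H^*(F,\Z/p)\to\Lambda^*V$ which sends $(b)$ to the class of
$v(b)$.

\begin{lemm}\label{rank}
Let $V$ be a vector space over $\F_p$.

{\rm (a)} If $W=\F_px\oplus V$ and $\omega\in\Lambda^mV$, $m\ge1$, then the
rank of $x\wedge\omega$ in $\Lambda^{m+1}W$ equals the rank of $\omega$ in
$\Lambda^mV$.

{\rm (b)} We have $\rho_1(r)=1$, $\rho_2(r)=\lfloor r/2\rfloor$, and
$\rho_m(\infty)=\infty$ for all $m\ge2$.
\end{lemm}

\begin{proof}
(a) Clearly $\rk(x\wedge\omega)\le\rk(\omega)$. Let $\varphi$ be the linear
form on $W$ with kernel $V$ and $\varphi(x)=1$. Contraction with $\varphi$
sends $x\wedge\omega$ to $\omega$. Consider a decomposable element
$w_0\wedge\dots\wedge w_m$. After elementary operations on the vectors
$w_i$, we may assume that $w_1,\dots,w_m\in V$. Its contraction is then
$\varphi(w_0)\,w_1\wedge\dots\wedge w_m$, a decomposable element of
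$\Lambda^mV$. This gives the opposite inequality.

(b) The first assertion is obvious. An element of $\Lambda^2V$ is an
alternating form on the dual space, and a decomposable element has matrix
rank at most $2$. By the normal form of alternating forms, each element can
be written as
\begin{equation}\label{sympl}\tag{3.3}
\omega_s=f_1\wedge g_1+\dots+f_s\wedge g_s ,
\end{equation}
with linearly independent vectors $f_i,g_i$. Its matrix rank is $2s$, so
$\rk(\omega_s)=s$. This proves the second assertion. If $V$ is
infinite-dimensional, choose $x_1,\dots,x_{m-2}$ independent of each other
and of the $f_i,g_i$. By (a), the element
$x_1\wedge\dots\wedge x_{m-2}\wedge\omega_s$ has rank $s$ in the exterior
power of the span of these vectors. Projecting $V$ onto this span shows
that it has rank $s$ in $\Lambda^mV$ as well. As $s$ is arbitrary, the
lemma is proved.
\end{proof}

\section{Proof of Theorem \ref{main}}

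Let $\sigma$ be a topological generator of $G_k\cong\widehat\Z$. For a
finite $G_k$-module $M$, we have
\[
H^0(k,M)=M^\sigma,\qquad H^1(k,M)=M/(\sigma-1)M,\qquad
H^a(k,M)=0\quad(a\ge2).
\]
Since $\mu_p\not\subset k$, the element $\sigma$ acts on
$\mu_{p^e}^{\otimes(\pm1)}$ as multiplication by a unit which is not
congruent to $1$ modulo $p$. Thus $\sigma-1$ is invertible on these
modules, and we obtain:
\begin{equation}\label{vanish}\tag{4.1}
H^a\bigl(k,\mu_{p^e}^{\otimes(\pm1)}\bigr)=0\quad\text{for all }a\ge0.
\end{equation}
Let $\chi_e\in H^1(k,\Z/p^e)$ be the character with $\chi_e(\sigma)=1$, and
put $\chi=\chi_1$. We use the same letters for the inflations of these
characters to $F$.

\medskip\noindent
\emph{Proof of} (a). Lemma \ref{cohom} and \eqref{vanish} show that $v$
induces an isomorphism $F^*/F^{*p}=H^1(F,\mu_p)\cong V$. Apply the lemma
again with $e=1$ and $j=n-1$. As $H^a(k,\cdot)=0$ for $a\ge2$, only subsets
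$I$ with $n-1$ or $n$ elements can contribute. Those with $n$ elements
contribute $H^0(k,\mu_p^{\otimes(-1)})=0$. Therefore,
\begin{equation}\label{basis}\tag{4.2}
H^n_p(F)=\bigoplus_{|I|=n-1}\F_p\cdot(\chi\cup t_I),\qquad n\ge1.
\end{equation}
Since $p$ is odd, the cup product on $H^1(F,\mu_p)=V$ is alternating. So
there is a linear map
\[
\theta\colon\Lambda^{n-1}V\to H^n_p(F),\qquad
v_1\wedge\dots\wedge v_{n-1}\mapsto\chi\cup v_1\cup\dots\cup v_{n-1},
\]
and it is bijective by \eqref{basis}. The case $n=1$ of \eqref{basis} says
that $H^1_p(F)=\F_p\chi$. Hence, for $n\ge2$, the symbols in $H^n_p(F)$ are
precisely the images of the decomposable elements under $\theta$. This
proves that $\ell(\theta(\omega))=\rk(\omega)$. The remaining assertions
follow from Lemma \ref{rank} (b).

\medskip\noindent
\emph{Proof of} (b). Let $E/F$ be a finite extension of degree prime to
$p$, and put $E'=E(\mu_p)$. Then $p\nmid[E':F]$. By Ostrowski's theorem and
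\eqref{snake}, the values of the $t_i$ form a basis of
$\Gamma_{E'}/p\Gamma_{E'}$. The residue field $k'$ of $E'$ is quasi-finite
and has degree prime to $p$ over $k$, so $\chi$ restricts to a generator of
$H^1(k',\Z/p)$. Identify $\mu_p$ with $\Z/p$ over $E'$. By Lemma
\ref{cohom}, the classes $t_I$ and $\chi\cup t_I$ form a basis of
$H^*(E',\Z/p)$. As $p$ is odd, this means that
\[
H^*(E',\Z/p)=\Lambda^*(\F_p\chi\oplus V)
\]
as a graded ring. Every symbol over $E$ restricts to a decomposable element
of this ring. The class $\alpha=\theta(\omega)$ restricts to a nonzero
scalar multiple of $\chi\wedge\omega$, the scalar depending on the chosen
identification of $\mu_p$ with $\Z/p$. By Lemma \ref{rank} (a) and part
(a),
\[
\ell(\alpha_E)\ge\rk(\chi\wedge\omega)=\rk(\omega)=\ell(\alpha).
\]
The inequality $\ell(\alpha_E)\le\ell(\alpha)$ is obvious.

\medskip\noindent
\emph{Proof of} (c). Lemma \ref{cohom} and \eqref{vanish} give
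\[
H^2(F,\mu_{p^e})=\bigoplus_{i\in S}(\Z/p^e)\cdot(\chi_e\cup(t_i)).
\]
Thus every Brauer class of exponent $p^e$ has the form $\chi_e\cup(b)$ with
$b\in F^*$. It is therefore represented by a cyclic algebra of degree
$p^e$. The exponent divides the index, so this algebra is a division
algebra. Since $r\ge1$, there are nonzero classes of this kind, and
$\Brd_p(F)=1$.

\medskip\noindent
\emph{Proof of} (d). By \eqref{basis}, the cyclic extension of $F$ defined
by $\chi$ splits every class. As $\chi\ne0$ is not split by an extension of
smaller degree, $\gamma_p(F)=p$.

Put $F'=F(\mu_p)$ and fix an integer $s$ with $2s\le r$. Relabel $2s$ of
the elements $t_i$ as $t_1,\dots,t_{2s}$, and consider
\[
\beta=(t_1)\cup(t_2)+\dots+(t_{2s-1})\cup(t_{2s})\in H^2(F',\Z/p)
\cong H^2_p(F').
\]
Its image under (3.2) is an element $\omega_s\in\Lambda^2V$ as in
\eqref{sympl}. Let $L/F'$ be a finite extension splitting $\beta$, and let
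$U$ be the kernel of $V\to\Gamma_L/p\Gamma_L$. Applying (3.2) to $L$, we
see that $\omega_s$ vanishes in $\Lambda^2(V/U)$. So
$\omega_s\in U\wedge V$, whence $s=\rk(\omega_s)\le\dim U$. By
\eqref{snake} and Ostrowski's theorem,
\[
[L:F']\ge(\Gamma_L:\Gamma_{F'})\ge|U|\ge p^s .
\]
Theorem \ref{main} is proved. \hfill$\square$

\begin{exam}
Theorem \ref{main} applies to the higher local field
$F_r=\F_2((t_1))\dots((t_r))$ and to every odd prime $p$. It gives
$\lambda^2_p(F_r)=1$ and $\lambda^3_p(F_r)=\lfloor r/2\rfloor$. It also
applies, with $r=\infty$, to the union of the fields $F_r$, which is among
the fields considered in \cite{Ch2}, Example~6.2. Over this union, the
class
\[
\chi\cup\bigl((t_1)\cup(t_2)+\dots+(t_{2s-1})\cup(t_{2s})\bigr)
\]
has length $s$, for every $s\ge1$.
\end{exam}

\section{Proof of Theorem \ref{allprimes}}

For each odd prime $p$, let $u_p$ be a topological generator of $\Z_p^*$,
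and put $u_2=5$. Choose
$\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ whose image
under the cyclotomic character is $(u_p)_p$. The procyclic group generated
by $\sigma$ has a quotient isomorphic to $\Z_p$ for every prime $p$, so it
is isomorphic to $\widehat\Z$. Its fixed field $k$ is therefore
quasi-finite, and $[k(\mu_p):k]=p-1$ for all odd $p$.

Put $r_2=0$ and $r_p=2b_p+1$ for odd $p$; when $b_p=\infty$, we take $r_p$
to be countably infinite. Let $\Gamma$ be the direct sum, over all primes
$p$, of $r_p$ copies of the localization $\Z_{(p)}$, with a lexicographic
ordering. The group $\Z_{(q)}$ is $p$-divisible for $q\ne p$, so
$\dim\Gamma/p\Gamma=r_p$. Let $F=k((\Gamma))$ be the field of Hahn series.
It is Henselian, with residue field $k$ and value group $\Gamma$.

Theorem \ref{main} applies to $F$ at each odd prime, and this gives (b). At
the prime $2$, Lemma \ref{cohom} yields
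$H^2(F,\mu_{2^e})=H^2(k,\mu_{2^e})=0$. So $\Br(F)$ has no $2$-torsion, and
$\Brd(F)=1$ by Theorem \ref{main} (c). A central division $F$-algebra is
the tensor product of its primary components. These are cyclic and have
pairwise coprime degrees, so their product is cyclic. This proves (a).

Suppose now that all $b_p$ are finite, and let $L/F$ be an extension of
finite degree $N$. Its residue field $k_L$ is quasi-finite, and
$\dim\Gamma_L/p\Gamma_L=r_p$ by \eqref{snake}. If $p>N+1$, then
$\mu_p\not\subset k_L$, because $[k_L:k]\le N<p-1$. Theorem \ref{main}
gives $\Brd_p(L)=\lambda^2_p(L)=1$ for all such $p$.

It remains to show that $\Brd_p(L)$ and $\lambda^2_p(L)$ are finite for
each of the finitely many other primes. Choose $t_1,\dots,t_{r_p}\in L^*$
as in Section 3. As $H^2(k_L,\mu_{p^e})=0$, Lemma \ref{cohom} shows that
every element of $H^2(L,\mu_{p^e})$ is a sum of cup products each having
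some $(t_i)$ as a factor. It is therefore split by adjoining $p^e$-th roots
of $t_1,\dots,t_{r_p}$. Hence, $\Brd_p(L)\le r_p$. If
$\mu_p\not\subset k_L$, then $\lambda^2_p(L)=1$ by Theorem \ref{main}. If
$\mu_p\subset k_L$, then $\mu_p\subset L$ by Hensel's lemma, and Lemma
\ref{cohom} provides a finite basis of $H^2_p(L)$ consisting of symbols. So
$\lambda^2_p(L)$ is finite in this case too. Theorem \ref{allprimes} is
proved. \hfill$\square$

\medskip\noindent
\emph{Proof of Corollary \ref{answer}.} Take $b_p=\infty$ in Theorem
\ref{allprimes}. Then $\lambda^2_p(F)=1$ and $\lambda^3_p(F)=\infty$, which
answers (1.2). Also, $\gamma_p(F)=p$, while $\gamma_p(F')=\infty$ for the
extension $F'=F(\mu_p)$ of degree $p-1$. This answers (1.3). By
\eqref{basis}, we have $H^n_p(F)\ne0$ for all $n$. As $F$ is nonreal (its
residue field has a torsion-free absolute Galois group generated by one
element, and so has no ordering), the analogue of (1.1) (a) fails. For the
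last assertion, take $b_p=p$ for all odd $p$. \hfill$\square$

\section{Fields containing the $p$-th roots of unity}

The proof of Theorem \ref{main} rests on the vanishing of
$H^0(k,\mu_p^{\otimes(-1)})$, which removes $\Lambda^2V$ from the Brauer
group while leaving it in $H^3_p(F)$. We conclude by showing that no
valuation of residue characteristic different from $p$ can play this role
when $\mu_p\subset F$. We use the convention $\lambda^0_p=1$.

\begin{prop}\label{roots}
Let $(F,v)$ be a Henselian field with residue field $k$, such that
$p\ne\operatorname{char}(k)$ and $\mu_p\subset F$. Suppose that
$\lambda=\lambda^2_p(F)$ is finite. Then $r=\dim V\le2\lambda+1$, and
\[
\lambda^n_p(k)\le\lambda^n_p(F)\le
\sum_{i=0}^{\min\{r,n\}}\binom ri\,\lambda^{n-i}_p(k),\qquad n\ge1 .
\]
In particular, if $F$ is a counterexample to {\rm (1.2)}, then so is $k$.
\end{prop}

\begin{proof}
The map (3.2) is surjective and sends symbols to decomposable elements.
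Hence, $\rho_2(r)\le\lambda$, that is, $r\le2\lambda+1$. The upper bound
for $\lambda^n_p(F)$ follows from Lemma \ref{cohom}, since the product of
$t_I$ with the inflation of a symbol is a symbol.

For the lower bound, let $M$ be obtained from $F$ by adjoining a compatible
system of $p$-power roots of each $t_i$. Then $M$ is Henselian, with
residue field $k$ and a $p$-divisible value group. By Lemma \ref{cohom},
inflation is a ring isomorphism $H^*(k,\Z/p)\to H^*(M,\Z/p)$, and so it
preserves lengths. This isomorphism factors through $H^*(F,\Z/p)$. Thus the
length of a class over $k$ does not exceed the length of its inflation to
$F$.
\end{proof}

\end{document}
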